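\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\w}{\mathbf w}
\newcommand{\y}{\mathbf y}
\newcommand{\G}{\mathcal G}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Chaos in the Brusselator system]{Analytic proof of the existence of a robust chaotic attractor in the Brusselator system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Brusselator system with diffusion and Dirichlet boundary conditions on an interval. Bana\'skiewicz, Kalita and Zgliczy\'nski validated periodic orbits of this system and named chaos as a further challenge. We prove that for an open set of parameters the system has a chaotic attractor. Every solution that starts near the attractor has a positive Lyapunov exponent, and the attractor carries symbolic dynamics. The proof uses no computer. It locates, in a singular limit, two weakly coupled oscillating layers whose amplitudes obey the extended Lorenz equations.
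\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the long-time behavior of the reaction--diffusion system
\begin{equation}\label{eq:B}
\begin{cases}
u_t=d_1u_{xx}-(B+1)u+u^2v+A\sin x,& x\in(0,\pi),\ t>0,\\
v_t=d_2v_{xx}+Bu-u^2v,& x\in(0,\pi),\ t>0,\\
u=v=0,& x\in\{0,\pi\},
\end{cases}
\end{equation}
with positive parameters $d_1,d_2,A,B$. The unknowns are the concentrations of the two intermediates of the Brusselator reaction scheme, and $A\sin x$ is the feed. The system defines a smooth local semiflow $\varphi_t$ on $H=H^1_0(0,\pi)\times H^1_0(0,\pi)$.

Without diffusion, each point $x$ carries the planar system
\begin{equation}\label{eq:ODE}
u'=A\sin x-(B+1)u+u^2v,\qquad v'=Bu-u^2v.
\end{equation}
A planar system cannot be chaotic, and for $B<1$ the only equilibrium of \eqref{eq:ODE} is stable at every $x$. That diffusion can make such kinetics chaotic has been expected since the work of Kuramoto \cite{Kur}, and simulations of the Brusselator support this \cite{CMR}. The rigorous results for \eqref{eq:B} concern regular dynamics. With computer assistance, Arioli \cite{Ari} proved a Hopf bifurcation and the existence of a branch of periodic orbits. Bana\'skiewicz, Kalita and Zgliczy\'nski \cite{BKZ} obtained periodic orbits by rigorous integration, also on both sides of an apparent period doubling. They pointed to chaos as a challenge for further work.

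Chaos has been proved in several related problems. Strange attractors occur for two coupled Brusselator ODEs \cite{DIR}, for more general networks \cite{NPQT}, and for the Brusselator PDE with time-periodic kicks \cite{LWY}. Wilczak and Zgliczy\'nski \cite{WZ} gave a computer-assisted proof of symbolic dynamics in the Kuramoto--Sivashinsky equation; their invariant set is not shown to attract. For autonomous reaction--diffusion equations there are constructions in which nonlinearities or spatial coefficients are designed to produce chaos \cite{Pol,Vak,CHR}, and there is space-time chaos in a Ginzburg--Landau equation with broken phase symmetry \cite{TZ}. In \eqref{eq:B} only four numbers can be chosen. We know of no earlier proof of chaos for the autonomous Brusselator PDE, under any boundary conditions.

We prove the following theorem.

\begin{theorem}\label{th:main}
There is a nonempty open set of parameters $(d_1,d_2,A,B)$, with $B<1$, for which \eqref{eq:B} has a compact invariant set $\mathcal A\subset H$, consisting of positive functions, and an open neighborhood $\mathcal O$ of $\mathcal A$ with the following properties.
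\begin{enumerate}
\item[(i)] Solutions starting in $\mathcal O$ are global and converge to $\mathcal A$ uniformly.
\item[(ii)] There is $c>0$ such that $\liminf_{t\to\infty}t^{-1}\log\|D\varphi_t(\w)\|\ge c$ for \emph{every} $\w\in\mathcal O$.
\item[(iii)] There is $c>0$ such that every nonempty open subset of $\mathcal O$ contains points $\w,\w'$ with $\sup_{t\ge0}\|\varphi_t(\w)-\varphi_t(\w')\|\ge c$.
\item[(iv)] There are two disjoint closed pieces $\Pi_0,\Pi_1$ of a cross-section and a Poincar\'e map on $\Pi_0\cup\Pi_1$ such that every sequence in $\{0,1\}^{\mathbb Z}$ is the itinerary of an orbit in $\mathcal A$. The topological entropy of $\varphi_1|_{\mathcal A}$ is positive.
\end{enumerate}
\end{theorem}

Thus the chaos is seen on an open set of initial data and parameters, and it is not interrupted by windows of stable periodic motion. Since $B<1$, it arises from kinetics that is stable at every point. The parameters are given asymptotically in Theorem \ref{th:ext}. They have small $A$, so they are not the values with $A=1$ simulated in \cite{BKZ}. We do not claim that $\mathcal A$ is transitive.

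The mechanism is as follows. When $d_1$ and $A$ are small, there is a stationary solution that almost touches the fold of the $u$-nullcline at two symmetric points. Each point carries a thin layer, which undergoes a Hopf bifurcation. The two layers communicate through the diffusion of $v$. We find a scaling in which their normal form can be computed, and we show that the available parameters tune it to the extended Lorenz model. For that model Ovsyannikov and Turaev \cite{OT} proved analytically the existence of a Lorenz attractor.

Three ideas come from earlier work. The Lorenz equations are known to appear near a weakly dissipative modulational instability \cite{MN}. Weakly interacting localized structures are used as a source of chaos in \cite{TZ}. The persistence of volume expansion when a Lorenz attractor is coupled to a rotation is due to Turaev and Shilnikov \cite{TS}.

The article is organized as follows. Section \ref{sec:stat} constructs the stationary solutions and describes their linearization. Section \ref{sec:proof} proves Theorem \ref{th:main}. The technical estimates for the linearized problem are collected in Section \ref{sec:lin}.

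\section{Stationary solutions}\label{sec:stat}
We rescale the system in Section \ref{s:res}. Sections \ref{s:out} and \ref{s:lay} describe its stationary solutions away from the layers and inside them. Section \ref{s:lin} states the results on the linearization, and Section \ref{s:fam} gives a continuous family of stationary solutions.

\subsection{The rescaled system}\label{s:res}
Put $u=AU/(B+1)$ and $v=(B+1)^2V/A$, and measure time in units of $(B+1)^2/A^2$. Then \eqref{eq:B} becomes
\begin{equation}\label{eq:S}
\varepsilon U_t=\ell^3U_{xx}-U+U^2V+\sin x,\qquad V_t=\delta V_{xx}+\theta U-U^2V,
\end{equation}
where
\begin{equation}\label{eq:par}
\theta=\frac B{B+1},\qquad \ell^3=\frac{d_1}{B+1},\qquad \varepsilon=\frac{A^2}{(B+1)^3},\qquad \delta=\frac{(B+1)^2d_2}{A^2}.
\end{equation}
All values $\theta\in(0,1)$ and $\ell,\varepsilon,\delta>0$ occur. We fix a small $\delta$, let $\ell\to0$, and write
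\[
\Lambda=\log(1/\ell).
\]
Constants $c,C>0$ may depend on $\delta$ but not on $\ell$. The letter $N$ denotes absolute constants. Estimates are asserted for small $\ell$, and $o(1)$ is uniform in the remaining parameters.

By a \emph{stationary solution} we mean a nonnegative equilibrium of \eqref{eq:S} with $\theta\in[0,\frac12]$ which is symmetric about $\pi/2$. It does not depend on $\varepsilon$. We set
\[
Q=1-2UV,\qquad S=\ell^3\partial_x^2-Q,
\]
and denote by $\sigma$ the largest Dirichlet eigenvalue of $S$ on $(0,\pi)$.

\subsection{The outer problem}\label{s:out}
An \emph{outer solution} is a pair $(\theta,V)$, with $\theta\in[0,\frac12]$ and $V\in C^2[0,\pi]$ symmetric, such that $V(0)=0$, $0\le4V\sin x\le1$ and
\begin{equation}\label{eq:outer}
\delta V''=(1-\theta)\,\mathcal U(x,V)-\sin x,\qquad \mathcal U(x,V)=\frac{2\sin x}{1+\sqrt{1-4V\sin x}}.
\end{equation}
Here $\mathcal U$ is the smaller root of $VU^2-U+\sin x$. It increases with $V$. A zero of $J=1/(4\sin x)-V\ge0$ is called a \emph{contact point}.

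\begin{lemma}\label{lem:outer}
Let $\delta$ be small. No outer solution has $\theta=\frac12$. At most one outer solution $(\theta_0,V_0)$ has a contact point. It has $\theta_0>0$ and exactly one contact point $x_0$ in $(0,\pi/2]$, and
\begin{equation}\label{eq:x0}
(3\delta/4)^{1/4}\le x_0<\pi/4,\qquad 0<J''(x_0)\le1/(2\sin^3x_0).
\end{equation}
\end{lemma}
\begin{proof}
Every outer solution satisfies
\begin{equation}\label{eq:J}
\delta J''=F+(1-\theta)(2\sin x-\mathcal U),\qquad F=\frac\delta4\Big(\frac2{\sin^3x}-\frac1{\sin x}\Big)-(1-2\theta)\sin x .
\end{equation}
Here $2(\sin x)^{3/2}\sqrt J\le2\sin x-\mathcal U\le4\sqrt J$, and $F'<0$ on $(0,\pi/2)$.

Suppose that $F(\pi/4)\ge0$. On $[\pi/8,\pi/4]$ we then have $J\le1$ and $\delta J''\ge c_0\sqrt J$ with an absolute $c_0>0$. The function $\bar J=(16/\pi)^4(x-3\pi/16)^4$ equals $1$ at both ends, and $\delta\bar J''\le c_0\sqrt{\bar J}$ for small $\delta$. By the maximum principle $J\le\bar J$. Hence $J''(3\pi/16)=0$, which contradicts $F(3\pi/16)>0$. So $F(\pi/4)<0$, and in particular $\theta<\frac12$.

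At a contact point $F=\delta J''\ge0$. The set $\{x\le\pi/2:F\ge0\}$ is a subinterval of $(0,\pi/4)$ on which $J$ is strictly convex, so there is at most one contact point $x_0\le\pi/2$. If $J''(x_0)=0$, then $\sqrt J=o(|x-x_0|)$, and \eqref{eq:J} makes $J''$ negative just to the right of $x_0$. This is impossible since $J\ge0$. The upper bound on $J''(x_0)$ also follows from \eqref{eq:J}. Since $V'(x_0)<0$ and $-\delta V''\le x$,
\[
\frac1{4x_0}\le V(x_0)=x_0V'(x_0)-\int_0^{x_0}xV''\,dx\le\frac{x_0^3}{3\delta}.
\]

Finally, let $(\theta,V)$ and $(\tilde\theta,\tilde V)$ be outer solutions with $\theta\le\tilde\theta$. The maximum principle gives $V\le\tilde V$. In particular $\theta$ determines $V$, and $\theta=0$ gives $V=0$. If $V$ has a contact point, then $\tilde V-V$ attains its minimum $0$ there, while $\delta(\tilde V-V)''=(\theta-\tilde\theta)\mathcal U$ at that point. Hence $\tilde\theta=\theta$.
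\end{proof}

\begin{lemma}\label{lem:liou}
Let $f$ be a polynomial of degree one or two, and let $\phi$ be a bounded solution of $\phi''+f(\phi)=0$ on $\R$. If $\partial^2+f'(\phi)\le0$ as a quadratic form, then $\phi$ is a constant with $f'(\phi)\le0$.
\end{lemma}
\begin{proof}
There is no heteroclinic orbit, since $f$ has one sign between its zeros. So a nonconstant bounded solution is periodic or homoclinic. The restriction of $\phi'$ to one of its nodal intervals, extended by zero, then lies in $H^1(\R)$ and annihilates the form. As the form is semidefinite, this function solves the linearized equation on $\R$. This contradicts uniqueness for the initial value problem.
\end{proof}

We call a stationary solution \emph{admissible} if $U\le3$ and $0\le\sigma\le\ell\Lambda^{-1/2}$.

\begin{lemma}\label{lem:exist}
The outer solution $(\theta_0,V_0)$ exists. As $\ell\to0$, admissible solutions satisfy $\theta\to\theta_0$, $V\to V_0$ in $C^2$, and $U\to U_0=\mathcal U(\cdot,V_0)$ uniformly. Every value $\sigma_0\in[0,\ell\Lambda^{-1/2}]$ of $\sigma$ is attained by an admissible solution.
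\end{lemma}
\begin{proof}
Take any sequence of stationary solutions with $\ell\to0$, $U\le3$ and $\limsup\sigma\le0$. Adding the two equations gives $(\ell^3U+\delta V)''\ge-\sin x$, so
\begin{equation}\label{eq:apriori}
\ell^3U+\delta V\le\sin x .
\end{equation}
Thus $V''$ is bounded, and along a subsequence $\theta$ converges and $V\to\bar V$ in $C^1$. Extend $U,V$ to odd $2\pi$-periodic functions and let $x_n\to x$. The functions $U(x_n+\ell^{3/2}\xi)$ subconverge to a bounded solution of $\phi''-\phi+\bar V(x)\phi^2+\sin x=0$. If $x\in\{0,\pi\}$, then $\phi=0$. Otherwise Lemma \ref{lem:liou} applies, and gives $4\bar V(x)\sin x\le1$ and $\phi=\mathcal U(x,\bar V(x))$.

So $U\to\mathcal U(\cdot,\bar V)$ uniformly, $V\to\bar V$ in $C^2$, and the limit is an outer solution. If it has no contact point, then $Q\ge c$ and $\sigma<0$. Together with Lemma \ref{lem:outer}, this proves the convergence of admissible solutions.

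Stationary solutions are the fixed points of the compact map
\[
(U,V)\mapsto\big((1-\ell^3\partial_x^2)^{-1}(U^2|V|+\sin x),\ (U^2-\delta\partial_x^2)^{-1}\theta|U|\big)
\]
on symmetric continuous functions. For $\theta=0$ there is a single fixed point. It has $V=0$, $U<1$, $\sigma<0$ and index one. By \eqref{eq:apriori} and the Leray--Schauder theorem, a connected set of stationary solutions joins it to $\theta=\frac12$. This set meets the boundary of $\{\max U<3,\ \sigma<\sigma_0,\ \theta<\frac12\}$. At such a point $U\le2+o(1)$ and $\theta<\frac12$, by the first part and Lemma \ref{lem:outer}. Hence $\sigma=\sigma_0$ there.
\end{proof}

\subsection{The layer}\label{s:lay}
For an admissible solution, the function $E=1/(4V)-\sin x$ converges in $C^2$ near $x_0$ to $J\sin x/V_0$, where $J$ now refers to $V_0$. So $E$ has a unique critical point $x_\ell$ near $x_0$, which is a nondegenerate minimum. Put
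\[
I=(0,\pi/2),\qquad\rho(x)=\ell+|x-x_\ell|,\qquad V_*=V_0(x_0),\qquad Q_1=\sqrt{2J''(x_0)\sin x_0}.
\]

\begin{lemma}\label{lem:layer}
For admissible solutions $c\rho-C\ell\le Q\le C\rho$ on $I$, and $Q/\rho\to Q_1$ when $\rho/\ell\to\infty$ and $\rho\to0$. The functions $\ell^{-1}Q(x_\ell+\ell\xi)$ converge locally uniformly to a fixed function $Q_*(\xi)$, and the largest eigenvalue of $\partial_\xi^2-Q_*$ is zero.
\end{lemma}
\begin{proof}
Let $W(\xi)=\ell^{-1}\big(U-\frac1{2V}\big)(x_\ell+\ell\xi)$, so that $Q=-2\ell VW$. In a fixed neighborhood of $x_0$ the first equation reads
\begin{equation}\label{eq:W}
W''+VW^2=h+E_2(\xi)\xi^2+O(\ell),\qquad h=E(x_\ell)/\ell^2 .
\end{equation}
Here $c\le E_2\le C$, and $4VE_2\to Q_1^2$ as $\ell\to0$, $\ell\xi\to0$.

Fix $\xi_0$, let $m=1+|h|+\xi_0^2$, and set $\hat W(t)=m^{-1/2}W(\xi_0+m^{-1/4}t)$. Then $\hat W''+V\hat W^2=O(1)$ on $(-1,1)$. Testing with $\chi^4$, where $\chi$ is a cutoff function, gives $\int\hat W^2\chi^4\le C+C\int|\hat W|\chi^2$. So $\hat W$ is locally bounded in $L^2$ and $\hat W''$ in $L^1$. Therefore $|W(\xi_0)|\le Cm^{1/2}$.

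Along any sequence with $m\to\infty$, the functions $\hat W$ subconverge to a bounded solution on $\R$ of $\phi''+\bar V\phi^2=\bar E$. Here $\bar V>0$ is constant and $\bar E=\lim(h+E_2\xi_0^2)/m$. Since $\sigma/\ell\to0$, Lemma \ref{lem:liou} gives
\begin{equation}\label{eq:Wlim}
\bar E\ge0,\qquad\phi=-(\bar E/\bar V)^{1/2}.
\end{equation}
The choice $\xi_0=0$ excludes $h\to-\infty$. If $h\to+\infty$, then \eqref{eq:Wlim} makes $W$ negative in the whole neighborhood. Then $Q>0$ on $[0,\pi]$, contrary to $\sigma\ge0$. So $h$ is bounded. The assertions on $Q$ and $Q/\rho$ now follow from \eqref{eq:Wlim} and Lemma \ref{lem:exist}.

Any limit point $(W_1,h_1)$ of $(W,h)$ solves \eqref{eq:W} with the constant coefficients $V_*$ and $Q_1^2/(4V_*)$. The potentials $Q/\ell$ are uniformly confining, so $\partial_\xi^2+2V_*W_1$ has largest eigenvalue $\lim\sigma/\ell=0$, with an eigenfunction $\Phi_1>0$. Let $(W_2,h_2)$ be another limit point. Testing the difference of the equations with $\Phi_1$ gives
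\[
V_*\int(W_2-W_1)^2\Phi_1=(h_2-h_1)\int\Phi_1 .
\]
Exchanging the indices, we obtain $h_1=h_2$ and $W_1=W_2$.
\end{proof}

Let $\Phi>0$ be the $L^2$-normalized null function of $\partial_\xi^2-Q_*$, and put $m_j=\int_\R\Phi^j$.

We split functions on $(0,\pi)$ into parts that are even ($+$) and odd ($-$) about $\pi/2$. Thus we work on $I$, with the Dirichlet condition at $0$ and the Neumann ($+$) or Dirichlet ($-$) condition at $\pi/2$. Integrals in $x$ are taken over $I$. Let $\sigma_\pm$ be the largest eigenvalue of $S$ with these conditions, so $\sigma_+=\sigma$. Let $\psi=\psi_\pm>0$ be its eigenfunction with $\int\psi^2=\ell$. By Lemma \ref{lem:layer}, the min-max principle and the maximum principle,
\begin{equation}\label{eq:psi}
\psi(x_\ell+\ell\xi)\to\Phi(\xi),\qquad \psi\le Ce^{-\rho/\ell},\qquad -S\ge c\ell\ \text{ on }\psi^\perp .
\end{equation}
Cutting $\psi_+$ off near $\pi/2$ shows that $\sigma_+-\sigma_-$ and $\psi_+-\psi_-$ are $O(e^{-c/\ell})$. We write $\av f=\ell^{-1}\int f\psi$.

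\subsection{The linearized problem}\label{s:lin}
Let $L$ be the linearization of \eqref{eq:S} in $H$ at an admissible solution. Its resolvent equation has the form
\begin{equation}\label{eq:lin}
(\varepsilon\lambda-S)p-aq=f,\qquad(\lambda-\delta\partial_x^2+U^2)q+bp=g,
\end{equation}
with $a=U^2$ and $b=2UV-\theta$. The \emph{adjoint problem} is \eqref{eq:lin} with $a$ and $b$ exchanged. We mark its data and solutions by a star. At $x_\ell$, the coefficients $a$ and $b$ tend to $a_0=4\sin^2x_0$ and $b_0=1-\theta_0$. Define
\begin{equation}\label{eq:scales}
\Gamma=\frac{2a_0b_0}{Q_1},\qquad\eta=\frac{a_0b_0m_1^2\,\ell}{\Gamma\Lambda},\qquad\varpi=\frac{\Gamma^2\Lambda^2}{4\delta},\qquad
\sigma=s\eta,\qquad\varepsilon=\frac{\tau\eta}\varpi,\qquad\lambda=\varpi\nu .
\end{equation}
By \eqref{eq:x0}, $Q_1\le1/\sin x_0$. Hence $\Gamma\ge4\sin^3x_0$, and
\begin{equation}\label{eq:Gamma}
\Gamma/\delta\to\infty\quad\text{as }\delta\to0 .
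\end{equation}
In the scaling \eqref{eq:scales} the spectrum will be governed by the function
\[
D(\nu)=\tau\nu-s+\frac1{1+\sqrt\nu},\qquad \nu\in\Sigma=\{|\arg\nu|\le3\pi/4\}\cup\{0\},
\]
which does not depend on $\delta$. We replace $(\tau,s)$ by parameters $(\omega,\varsigma)$ through
\[
y=\sqrt{\omega/2},\qquad d=1+2y+2y^2,\qquad\tau=\tau(\omega)=\frac1{2yd},\qquad s=\frac{1+y}d+\varsigma .
\]

\begin{lemma}\label{lem:D}
There is a rectangle $\mathcal R=[\omega_1,\omega_2]\times[-\varsigma_0,\varsigma_0]$, with $\omega_1>0$ and $\varsigma_0>0$ arbitrarily small, on which $0<s<1$ and the following holds.
\begin{enumerate}
\item[(a)] $D$ has exactly two zeros $\nu_0,\bar\nu_0$ in $\Sigma$. Moreover $\nu_0=i\omega+O(\varsigma)$, $\Re D'(\nu_0)>0$, and $\Re\nu_0$ has the sign of $\varsigma$.
\item[(b)] The number
\[
\mathcal L=\frac1{D'(\nu_0)}\Big(\frac4{D(0)}+\frac2{D(2i\Im\nu_0)}\Big)
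\]
is nonzero and has an argument in $(-5\pi/4,0)$. Its real part is positive for $\omega=\omega_1$ and negative for $\omega=\omega_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By continuity and the formula $\partial_\varsigma\nu_0=1/D'(\nu_0)$, it suffices to treat $\varsigma=0$. Then $D(i\omega)=0$, because $\sqrt{i\omega}=y(1+i)$. The function $(1+\sqrt\nu)D$ is a cubic in $\sqrt\nu$ whose roots add up to $-1$. They are therefore $y(1\pm i)$ and $-1-2y$, and the last one does not belong to $\sqrt\Sigma$. Direct computation gives
\[
D'(i\omega)=\frac\tau{2d}\big((1+4y+6y^2)+i(1+4y+2y^2)\big),
\]
whose argument lies in $(0,\pi/4)$. Also $D(0)=1-s>0$ and $\Im D(2i\omega)=2\omega(\tau(\omega)-\tau(2\omega))>0$. This proves (a) and the claim on $\arg\mathcal L$.

As $y\to0$ we have $D(0)/y\to1$, $D(2i\omega)/y\to(\sqrt2-1)(-1+i\sqrt2)$ and $D'(i\omega)/\tau\to(1+i)/2$. Hence
\[
y\tau\Re\mathcal L\to\Re\Big[(1-i)\Big(4-\tfrac23(\sqrt2+1)(1+i\sqrt2)\Big)\Big]=2-\tfrac43\sqrt2>0 .
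\]
As $y\to\infty$ we have $D(0)\to1$, $2yD(2i\omega)\to(2^{-1/2}-1)+i(2-2^{-1/2})$ and $2D'(i\omega)/\tau\to3+i$. The product of the last two limits has real part $2\sqrt2-5<0$. So $\Re\mathcal L<0$ for large $y$.
\end{proof}

From now on $(\omega,\varsigma)\in\mathcal R$. A pair $F=(f,g)$ is \emph{localized} if $|f|+|g|\le C(\ell/\rho)^2$ on $I$. Given localized pairs $F$ and $F^*=(f^*,g^*)$, let $(p,q)$ solve \eqref{eq:lin} with the condition $\pm$, and set
\[
\G_\pm(\lambda)=\int(f^*p-g^*q).
\]
The next two propositions are proved in Section \ref{sec:lin}, using only the results above.

\begin{proposition}\label{prop:resp}
\begin{enumerate}
\item[(a)] If $\nu\in\Sigma$, $|\nu|\le C$ and $|D(\nu)|\ge c$, then \eqref{eq:lin} is uniquely solvable, and
\[
\G_\pm(\lambda)=\frac\ell\eta\Big(\frac{\av f\av{f^*}}{D(\nu)}+o(1)\Big).
\]
\item[(b)] There are continuous functions $h_\pm$, positive on $I$, and a number $\gamma_0>0$, all depending only on $\delta$, such that for $\lambda=0$
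\[
q=-\frac{\av f\,h_\pm}{a_0m_1D(0)}+o(1)\ \text{ uniformly},\qquad
\G_+(0)-\G_-(0)=-\gamma_0\frac{\av f\av{f^*}}{D(0)^2}+o(1).
\]
The first formula holds for the adjoint problem with $b_0$ in place of $a_0$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:spec}
\begin{enumerate}
\item[(a)] $L$ has eigenvalues $\lambda_\pm=\varpi(\nu_0+o(1))$, simple in the even and the odd subspace respectively. Let $H_s$ be the spectral complement of $\{\lambda_\pm,\bar\lambda_\pm\}$. On $H_s$ we have $\|e^{tL}\|\le\ell^{-N}e^{-\ell^Nt}$, and $\|(\lambda-L)^{-1}\|\le\ell^{-N}$ if $\Re\lambda\ge0$ or $\lambda=\lambda_\pm$.
\item[(b)] Put $k_\pm=\sqrt{\lambda_\pm/\delta}$ and $w=e^{-\Re k_\pm|x-x_\ell|}$. The eigenfunctions $\e_\pm=(p,q)$ with $\av p=1$ satisfy on $I$
\[
|p|\le C\ell w/\rho,\qquad|q|\le C\eta w,\qquad p(x_\ell+\ell\xi)\to\Phi(\xi).
\]
So do the adjoint eigenfunctions $\e^*_\pm=(p^*,q^*)$. For any choice of the two signs,
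\begin{equation}\label{eq:norm}
\int(\varepsilon pp^*-qq^*)=\frac{\ell\eta}\varpi\big(D'(\nu_0)+o(1)\big).
\end{equation}
\item[(c)] The number $\kappa=(\lambda_+-\lambda_-)/2$ satisfies
\[
\kappa=-\varpi\Big(\frac{\sqrt{\nu_0}}{(1+\sqrt{\nu_0})^2D'(\nu_0)}+o(1)\Big)e^{-(k_++k_-)(\pi/2-x_\ell)} .
\]
\item[(d)] Put $\lambda_0=(\lambda_++\lambda_-)/2$ and $\Omega=\Im\lambda_0$. There is $M=M(\delta)$, tending to infinity as $\delta\to0$, such that $\kappa$ and the $H^1(I)$ norms of $\e_+-\e_-$ and $\e_+^*-\e_-^*$ are $O(\ell^{2M-N})$. The same bound holds for $\G_+(2i\Omega)-\G_-(2i\Omega)$ if $F,F^*$ are localized and bounded by $Cw^2$.
\end{enumerate}
\end{proposition}

We call a quantity \emph{negligible} if it is $O(\ell^{M-N})$. We fix $\delta$ so small that $M$ exceeds the finitely many absolute exponents that occur below. Negligible quantities then tend to zero faster than any power of $1/\Lambda$.

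\subsection{A family of stationary solutions}\label{s:fam}
\begin{lemma}\label{lem:fam}
For $(\omega,\varsigma)\in\mathcal R$ and $0<\ell\le\ell_0$ one can choose an admissible solution with $\sigma=s\eta$ that depends continuously on $(\omega,\varsigma,\ell)$.
\end{lemma}
\begin{proof}
Let $[s_1,s_2]\subset(0,1)$ be the range of $s$, and consider an admissible solution with $\sigma/\eta$ in this range. It has $U<3$ and $0<\theta<\frac12$, and $U,V$ are positive with nonzero derivatives at the boundary. By Proposition \ref{prop:resp}(a) with $\lambda=0$, the nearby stationary solutions form a smooth graph over $(\theta,\ell)$.

The derivative $(p,q)=\partial_\theta(U,V)$ solves \eqref{eq:lin} with $\lambda=0$ and $F=(0,U)$. Let $(p^*,q^*)$ solve the even adjoint problem with the localized data $F^*=(2V\psi^2,-2U\psi^2)$. Integration by parts gives
\[
\ell\,\partial_\theta\sigma=\int2(Vp+Uq)\psi^2=\int(f^*p-g^*q)=-\int Uq^* .
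\]
This is positive by Proposition \ref{prop:resp}(b), because $\av{f^*}\to2V_*m_3>0$.

Thus the map sending such a solution to $(\sigma/\eta,\ell)\in[s_1,s_2]\times(0,\ell_0]$ is a local homeomorphism. It is proper by \eqref{eq:apriori} and onto by Lemma \ref{lem:exist}. So it is a covering of a simply connected set, and it has a continuous section.
\end{proof}

Through Lemma \ref{lem:fam}, \eqref{eq:scales} and \eqref{eq:par}, the triple $(\omega,\varsigma,\Lambda)$ determines $(d_1,d_2,A,B)$.

\section{Proof of chaotic attractor existence}\label{sec:proof}
\subsection{Overview of the proof}
Our target is the extended Lorenz model
\begin{equation}\label{eq:Lor}
\dot X=Y,\qquad\dot Y=X-\lambda_*Y-XZ-X^3,\qquad\dot Z=-\alpha Z+\beta X^2 .
\end{equation}
By \cite[Theorem 1 and Section 3.1]{OT}, it has a Lorenz attractor in the sense of Afraimovich, Bykov and Shilnikov \cite{ABS} for some parameters arbitrarily close to $(\alpha,\beta,\lambda_*)=(1,0,0)$. We use this result in the following form; both properties are recalled in \cite[Section 2]{OT}.

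\begin{theorem}[\cite{OT,ABS}]\label{th:OT}
There are $(\alpha,\beta,\lambda_*)$ arbitrarily close to $(1,0,0)$ for which the flow $\Psi_t$ of \eqref{eq:Lor} has a compact invariant set $\mathcal K$ that attracts a neighborhood of itself and has the following properties.
\begin{enumerate}
\item[(L1)] Over $\mathcal K$ there is an invariant dominated splitting $E^s\oplus E^c$ with $\dim E^c=2$. The flow exponentially contracts $E^s$ and exponentially expands area in $E^c$.
\item[(L2)] $\mathcal K$ contains a hyperbolic set equivalent to a suspension over a finite Markov chain of positive entropy.
\end{enumerate}
\end{theorem}

Fix such parameters and define $\gamma_1,\gamma_2,Z_0$ by
\[
2\gamma_1+\gamma_2=\lambda_*,\qquad\gamma_1+2\gamma_2=\beta,\qquad Z_0=1+\gamma_1(\gamma_1+\gamma_2).
\]
We may assume that $\alpha>\gamma_2$.

We first compute the cubic normal form of the two layers. We then use $\varsigma$ to adjust their growth rate, $\omega$ to adjust their nonlinear damping, and $\Lambda$ to adjust the phase of their coupling. At the resulting parameters the semiflow is $C^1$-close to the product of $\Psi_t$, a rotation and a strong contraction.

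\subsection{Computation of nonlinear terms}\label{s:nf}
A perturbation $\w=(p,q)$ of the stationary solution satisfies
\[
\w_t=L\w+\mathbf n(\w),\qquad\mathbf n(\w)=\big(\mathcal B(\w,\w)+p^2q\big)(\varepsilon^{-1},-1),
\]
where $\mathcal B(\w,\tilde\w)=Vp\tilde p+U(p\tilde q+\tilde pq)$. On $H$ this is a polynomial with coefficients $O(\ell^{-N})$.

Extend $\e_+$ evenly and $\e_-$ oddly to $(0,\pi)$, and put $\e_1=(\e_++\e_-)/2$ and $\e_2=(\e_+-\e_-)/2$. In the rest of this subsection $(p,q)=\e_+$, $(p^*,q^*)=\e_+^*$, and $\mathcal N$ is the corresponding integral \eqref{eq:norm}. By Proposition \ref{prop:spec}(d), the following holds up to negligible errors. The function $\e_1$ equals $\e_+$ on $I$ and vanishes elsewhere, and $\e_2$ is its mirror image. The $\e_1$-coordinate of a vector $\phi\cdot(\varepsilon^{-1},-1)$ is $\mathcal N^{-1}\int\phi\,(p^*+q^*)$.

We carry out the usual normal form computation at the frequency $\Omega$. For $z\in\C^2$ let $\e=z_1\e_1+z_2\e_2$, and put
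\[
\Xi_2=\mathbf h_2+\bar{\mathbf h}_2+2\mathbf h_0,\qquad
(2i\Omega-L)\mathbf h_2=\mathcal B(\e,\e)(\varepsilon^{-1},-1),\qquad
-L\mathbf h_0=\mathcal B(\e,\bar\e)(\varepsilon^{-1},-1).
\]
The cubic terms of frequency $\Omega$ in $\mathbf n(\e+\bar\e+\Xi_2)$ are $(\varepsilon^{-1},-1)$ times
\begin{equation}\label{eq:res}
4\mathcal B(\e,\mathbf h_0)+2\mathcal B(\bar\e,\mathbf h_2)+(\text{terms from }p^2q).
\end{equation}
Their components along $\e_1,\e_2$ form the cubic part of the normal form. All other cubic terms are removed by a cubic correction $\Xi_3$, obtained by inverting $\pm3i\Omega-L$ on the whole space and $\pm i\Omega-L$ on the complement of the resonant eigenspace. By Proposition \ref{prop:spec}(a), the real polynomial $\Xi(z)=\e+\bar\e+\Xi_2+\Xi_3$ has coefficients $O(\ell^{-N})$.

\begin{lemma}\label{lem:nf}
Up to cubic terms with negligible coefficients, the normal form is
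\begin{equation}\label{eq:nf}
\dot z_j=\lambda_0z_j+\kappa z_{3-j}+\big(c_1|z_j|^2+c_2|z_{3-j}|^2\big)z_j,\qquad j=1,2.
\end{equation}
The coefficients are continuous in $(\omega,\varsigma,\Lambda)$. With $\mathcal C=\varpi(V_*m_3/\eta)^2$ and a constant $\gamma_*>0$,
\begin{equation}\label{eq:c}
c_1=\mathcal C\big(\mathcal L+o(1)\big),\qquad c_2=-\frac{\mathcal C}\Lambda\Big(\frac{\gamma_*}{D(0)^2D'(\nu_0)}+o(1)\Big).
\end{equation}
\end{lemma}
\begin{proof}
The linear part is exact by the definition of $\e_1,\e_2$. By symmetry it suffices to find the $\e_1$-component of \eqref{eq:res}. Pointwise products of $\e_1$ or $\bar\e_1$ with $\e_2$ or $\bar\e_2$ are negligible. So in \eqref{eq:res} the explicit factor $\e$ may be replaced by $z_1\e_1$, and the sources of $\mathbf h_0$ and $\mathbf h_2$ split into a left and a right part. On $I$, the response to the left part is half the sum of the even and the odd solution of \eqref{eq:lin}. The response to the right part is half their difference.

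Define $\G_\pm(0)$ with the data
\[
F=\mathcal B(\e_+,\bar\e_+)(1,-1),\qquad F^*=(p^*+q^*)(Vp+Uq,\,-Up),
\]
and $\G_\pm(2i\Omega)$ with $F=\mathcal B(\e_+,\e_+)(1,-1)$ and with $\bar p,\bar q$ in place of $p,q$ in $F^*$. By Proposition \ref{prop:spec}(b), all these pairs are localized and bounded by $Cw^2$, and $\av f,\av{f^*}\to V_*m_3$. The coefficient of $\bar z_1z_2^2$ is $(\G_+-\G_-)(2i\Omega)/\mathcal N$, which is negligible. The remaining coefficients are given by
\begin{align*}
\mathcal Nc_1&=2(\G_++\G_-)(0)+(\G_++\G_-)(2i\Omega)+\int(p^2\bar q+2|p|^2q)(p^*+q^*),\\
\mathcal Nc_2&=2(\G_+-\G_-)(0).
\end{align*}
The last integral is $O(\eta)$. Now \eqref{eq:c} follows from Proposition \ref{prop:resp} and \eqref{eq:norm}, with $\gamma_*=2\gamma_0\eta\Lambda/\ell$.
\end{proof}

\subsection{Choice of parameters}
Put $c_\pm=c_1\pm c_2$ and
\[
\mu=\frac{-2\Re c_2}{(\alpha-\gamma_2)\max\{|\Im c_-|,|c_-|/2\}},\qquad g_0=\mu\alpha(1+\mu^2Z_0)-\mu\gamma_1 .
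\]
Lemma \ref{lem:D} and \eqref{eq:c} give $c/\Lambda\le\mu\le C/\Lambda$. The positivity of $\mu$ is where we use $\Re c_2<0$ and $\alpha>\gamma_2$.

\begin{lemma}\label{lem:tune}
There is a sequence of parameters $(\omega,\varsigma,\Lambda)$ with $\Lambda\to\infty$ at which
\begin{equation}\label{eq:tune}
\frac\kappa{|\Im\kappa|}=\mu\gamma_1-i,\qquad\frac{\Re\lambda_0}{|\Im\kappa|}=g_0,\qquad\frac{c_-}{|\Im c_-|}=-\mu\gamma_2-i,\qquad\frac{\Re c_+}{|\Im c_-|}=-\mu\alpha .
\end{equation}
\end{lemma}
\begin{proof}
By Proposition \ref{prop:spec}(c), $\kappa$ does not vanish on $\mathcal R\times[\Lambda_0,\infty)$. The bracket in that formula converges uniformly to a nowhere vanishing function on $\mathcal R$, so it has a bounded continuous argument. Also $k_\pm=\Gamma\Lambda(\sqrt{\nu_0}+o(1))/(2\delta)$. Hence a continuous branch of $\arg\kappa$ satisfies $-C_2\Lambda\le\arg\kappa\le-C_1\Lambda$ for large $\Lambda$, with $0<C_1<C_2$.

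For a large integer $j$, consider on the box $\mathcal R\times[\pi j/C_2,4\pi j/C_1]$ the continuous functions
\begin{gather*}
F_1=\Re\lambda_0-\frac{g_0|\kappa|}{|\mu\gamma_1-i|},\qquad F_2=(\alpha-\gamma_2)\Re c_1-(\alpha+\gamma_2)\Re c_2,\\
F_3=\arg\kappa-\arg(\mu\gamma_1-i)+2\pi j,
\end{gather*}
where $\arg(\mu\gamma_1-i)\in(-\pi,0)$. By Lemma \ref{lem:D}(a), $F_1$ has opposite signs on the faces $\varsigma=\pm\varsigma_0$. By Lemma \ref{lem:D}(b) and \eqref{eq:c}, $F_2$ has opposite signs on the faces $\omega=\omega_1,\omega_2$. The function $F_3$ has opposite signs on the last two faces. The Poincar\'e--Miranda theorem gives a common zero.

At this zero $\Re c_1$ and $c_2$ are $O(\mathcal C/\Lambda)$. So $\Re\mathcal L=o(1)$, and Lemma \ref{lem:D}(b) yields $c_-/|c_-|\to-i$. The maximum in the definition of $\mu$ is therefore $-\Im c_-$, and \eqref{eq:tune} follows.
\end{proof}

\subsection{Reduction to the Lorenz model}
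We now work along the sequence of Lemma \ref{lem:tune}. Let $r^2=|\Im\kappa|/|\Im c_-|$. The number $r$ is negligible. On $H_s$ we use the norm $|\y|=\sup_{t\ge0}e^{\ell^Nt}\|e^{tL}\y\|$, which is equivalent to the norm of $H$ up to a factor $\ell^{-N}$. Let $\mathbb B$ be its open unit ball.

\begin{proposition}\label{prop:red}
Let $\mathcal D\subset\R^3$ be bounded, open and forward invariant under $\Psi_t$, and let $0<t_1<t_2$. There are smooth coordinates $(X,Y,Z,\vartheta,\y)\in\R^3\times\mathbb S^1\times H_s$ on an open subset of $H$, a linear rescaling of time and a constant $\hat\Omega$, all depending on $\ell$, such that the $C^1$ distance on $\overline{\mathcal D}\times\mathbb S^1\times\overline{\mathbb B}$ between $\varphi_t$ and
\begin{equation}\label{eq:model}
(X,Y,Z,\vartheta,\y)\mapsto\big(\Psi_t(X,Y,Z),\ \vartheta+\hat\Omega t,\ 0\big)
\end{equation}
tends to zero, uniformly for $t\in[t_1,t_2]$. The equations for $X,Y,Z$ converge to \eqref{eq:Lor} in $C^1$.
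\end{proposition}
\begin{proof}
Write $\w=\Xi(z)+r^3\y$ with $|z|\le3r$ and $|\y|\le2$. This change of variables differs negligibly from a linear isomorphism. Let $\mathcal X$ be the vector field \eqref{eq:nf}. By \eqref{eq:tune}, $|\lambda_\pm-i\Omega|\le C|\kappa|\le\ell^{-N}r^2$. So the construction of $\Xi$ and Lemma \ref{lem:nf} give
\[
D\Xi(z)\big(\dot z-\mathcal X(z)\big)+r^3(\dot\y-L\y)=L\Xi+\mathbf n(\Xi+r^3\y)-D\Xi\,\mathcal X=O(\ell^{-N}r^4)+O(\ell^{M-N}r^3).
\]
Applying the two spectral projections, we get
\begin{equation}\label{eq:red}
\dot z=\mathcal X(z)+O(\ell^{M-N}r^3),\qquad\dot\y=L\y+O(\ell^{M-N}).
\end{equation}
These bounds hold in $C^1$ with respect to $(z/r,\y)$.

Divide $z$ by $r$ and measure time in units of $1/|\Im\kappa|$. The error in the first equation of \eqref{eq:red} is then negligible, and we omit it for the moment. Put
\[
n=\tfrac12(|z_1|^2+|z_2|^2),\qquad n_1+in_2=z_1\bar z_2,\qquad n_3=\tfrac12(|z_1|^2-|z_2|^2),\qquad\vartheta=\arg(z_1+z_2).
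\]
We work where $n_1=(n^2-n_2^2-n_3^2)^{1/2}$ is close to $1$. With $G=g_0-\mu\alpha n$, equations \eqref{eq:nf} and \eqref{eq:tune} give
\begin{align*}
\dot n_3&=2Gn_3-2\mu\gamma_2nn_3-2n_2,&\dot n&=2Gn-2\mu\gamma_2n_3^2+2\mu\gamma_1n_1,\\
\dot n_2&=2Gn_2-2n_3(n_1-1),&\dot\vartheta&=\text{const}+\frac1{|\Im c_-|}\Im\Big(c_+(n-1)+c_-n_3\frac{n_3+in_2}{n+n_1}\Big).
\end{align*}
Now substitute
\[
n_3=\sqrt2\,\mu X,\qquad n_2=-\sqrt2\,\mu^2\tilde Y,\qquad n=1+\mu^2(Z_0-Z),
\]
and take $2\mu t$ as the new time. We have $G=-\mu\gamma_1+\mu^3\alpha Z$ and $n_1=n-\mu^2X^2+O(\mu^4)$. Up to terms $O(\mu)$ in $C^1$ on bounded sets,
\[
\dot X=\tilde Y-(\gamma_1+\gamma_2)X,\quad\dot{\tilde Y}=-\gamma_1\tilde Y+X(Z_0-Z-X^2),\quad\dot Z=-\alpha Z+(\gamma_1+2\gamma_2)X^2,\quad\dot\vartheta=\hat\Omega .
\]
With $Y=\tilde Y-(\gamma_1+\gamma_2)X$, the first three equations are exactly \eqref{eq:Lor}.

These substitutions multiply the errors in \eqref{eq:red} only by powers of $1/\mu\le C\Lambda$, so they stay negligible. In the new time, the linear part of the equation for $\y$ contracts at the rate $\ell^N/(2\mu|\Im\kappa|)\to\infty$. The remaining term of that equation, divided by this rate, is negligible in $C^1$. The variation of constants formula and Gronwall's inequality, applied to the system and to its variational equation, finish the proof.
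\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Consider the map \eqref{eq:model} over $\mathcal K\times\mathbb S^1\times\{0\}$. By (L1), the three-dimensional bundle $E^c\oplus\R\partial_\vartheta$ dominates $E^s\oplus H_s$, and volume in it grows exponentially. So we can choose a time $T$, and then a neighborhood $\mathcal D$ of $\mathcal K$ with $\Psi_t(\overline{\mathcal D})\subset\mathcal D$ for $t>0$, with the following property. On the closure of
\[
\mathcal O=\mathcal D\times\mathbb S^1\times\mathbb B
\]
there is a continuous field of cones around an extension of this bundle, depending only on $(X,Y,Z)$, which \eqref{eq:model} with $t=T$ maps strictly into itself. Moreover, this map multiplies volume by at least $3$ on every three-dimensional subspace of a cone. Here volume is measured after projection to $\R^3\times\mathbb S^1$.

None of this depends on $\hat\Omega$ or $\ell$. By Proposition \ref{prop:red}, for small $\ell$ the map $\varphi_T$ also preserves the cones, and it multiplies these volumes by at least $2$.

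(i) For $t\in[T,2T]$, and hence for all $t\ge T$, the map $\varphi_t$ sends $\overline{\mathcal O}$ into $\mathcal O$. By parabolic smoothing, $\mathcal A=\omega(\mathcal O)$ is compact and invariant, lies in $\mathcal O$, and attracts $\mathcal O$. Its distance from the stationary solution is negligible in $H$, and by smoothing also in $C^1$. Since $U,V\ge c\sin x$, its elements are positive.

(ii) Volume growth gives $\|D\varphi_{nT}(\w)\|\ge c_\ell2^{n/3}$ for all $\w\in\mathcal O$ and $n\ge1$, with some $c_\ell>0$. The derivatives of $\varphi_t$, $0\le t\le T$, are bounded along these orbits, so (ii) follows.

(iii) Take a small flat three-dimensional disc tangent to the cones. Suppose that all its images under the iterates of $\varphi_T$ have diameter less than a small fixed number. By the mean value theorem and induction, chords of the disc are then mapped to nonzero chords that lie in the cones. So every image is a uniformly Lipschitz graph over a bounded subset of a three-dimensional space. Its volume is therefore bounded, which contradicts volume growth.

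(iv) By (L2), $\Psi_t$ has a horseshoe. Thus there are disjoint rectangles $R_0,R_1\subset\mathcal D$ in a cross-section, and an iterate of the return map that stretches each of them across both; that is, each covers both in the sense of \cite{ZG}, with one exit direction. Put $\Pi_i=R_i\times\mathbb S^1\times\overline{\mathbb B}$.

By Proposition \ref{prop:red}, the corresponding Poincar\'e map of $\varphi_t$ is defined and continuous on $\Pi_0\cup\Pi_1$. Its $(X,Y,Z)$-component is uniformly close to the unperturbed map, and its $\y$-component is small. Hence every path in $\Pi_i$ that joins the two exit faces contains, for $j=0,1$, a subpath whose image lies in $\Pi_j$ and joins its exit faces. By induction every finite word is an itinerary. By compactness every two-sided sequence is the itinerary of a complete orbit in $\mathcal O$, and such an orbit lies in $\mathcal A$. The sets $\Pi_0,\Pi_1$ are at a positive distance and the return times are bounded, so the entropy is positive.

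Finally, fix one small $\ell$ from the sequence and keep the coordinates fixed. For $t$ in a compact subset of $(0,\infty)$, the map $\varphi_t$ depends continuously on $(d_1,d_2,A,B)$ in $C^1(\overline{\mathcal O})$. So all the above arguments apply to nearby parameters. Since $\theta<\frac12$, we have $B<1$. \qed

\medskip
In view of \eqref{eq:par} and \eqref{eq:scales}, the proof gives the following more precise statement.

\begin{theorem}\label{th:ext}
For every sufficiently small $\delta>0$ there are $B_0\in(0,1)$ and a sequence of parameters, indexed by $\ell\to0$, with
\[
B\to B_0,\qquad d_1=(B+1)\ell^3,\qquad\frac{c\,\ell}{|\log\ell|^3}\le A^2\le\frac{C\ell}{|\log\ell|^3},\qquad d_2=\frac{\delta A^2}{(B+1)^2},
\]
such that the conclusions of Theorem \ref{th:main} hold in a neighborhood of each member of the sequence. Along the sequence, the dynamics in $\mathcal O$ approaches the product of the flow \eqref{eq:Lor} near its Lorenz attractor with a rotation, in the sense of Proposition \ref{prop:red}.
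\end{theorem}

\section{Linear estimates}\label{sec:lin}
This section proves Propositions \ref{prop:resp} and \ref{prop:spec}. Everything in it holds for both boundary conditions, and also with $a$ and $b$ exchanged. Unless stated otherwise, $\nu\in\Sigma$ and $|\nu|\le C$, so that $\varepsilon\lambda=O(\eta)=o(\ell)$. We write
\[
k=\sqrt{\lambda/\delta},\qquad\text{so that}\qquad2\delta k=\Gamma\Lambda\sqrt\nu,\quad\Re k\ge c|k| .
\]

\subsection{Elimination of the fast variable}
Let $Rf\in\psi^\perp$ be the solution of $(\varepsilon\lambda-S)Rf=f-\av f\psi$. It exists by \eqref{eq:psi}, and $\int gRf=\int fRg$.

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item[(a)] Let $w=e^{-k_0|x-x_\ell|}$ with $0\le k_0\le C\Lambda$. If $|f|\le w$, then $|Rf|\le Cw/\rho$.
\item[(b)] Consider a sequence with $\ell\to0$ and $|f|\le C$, and points $x_n$ that stay away from $\partial I$ and satisfy $\rho(x_n)/\ell\to\infty$. If the oscillation of $f$ on $[x_n-\ell,x_n+\ell]$ tends to zero, then $(QRf-f)(x_n)\to0$.
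\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, there is a sequence with $\ell\to0$ and $p=Rf$ such that $\rho|p|/w$ has maximum $1$, attained at $x_n$, while $f/w\to0$ uniformly. By \eqref{eq:psi}, also $\av f\psi/w\to0$.

If $\rho(x_n)/\ell$ is bounded, then $\ell p(x_\ell+\ell\xi)$ subconverges to a nonzero null function of $\partial_\xi^2-Q_*$. It is bounded by $1/(1+|\xi|)$ and orthogonal to $\Phi$, which is impossible.

If $\rho_n=\rho(x_n)\gg\ell$, consider $\rho_np\big(x_n+(\ell^3/\rho_n)^{1/2}\xi\big)/w(x_n)$, reflected at $\partial I$ if necessary. The length scale is $o(\ell)$. By Lemmas \ref{lem:exist} and \ref{lem:layer}, these functions subconverge to a nonzero bounded solution of $-\phi''+c\phi=0$ on $\R$, where $c=\lim Q(x_n)/\rho_n>0$. This is again impossible.

For (b), the same rescaling with $w=1$ leads to $-\phi''+c\phi=\lim f(x_n)$. The only bounded solution of this equation is constant.
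\end{proof}

Let $T=\lambda-\delta\partial_x^2+U^2+bRa$. Let $\mathfrak t(q,r)=\int(Tq)r$ be its bilinear form on the $H^1$ functions that satisfy the Dirichlet conditions of the problem. We use the notation
\[
\tn q^2=\|q'\|_2^2+|\lambda|\|q\|_2^2+\Lambda|q(x_\ell)|^2,\qquad\hat q=q-q(x_\ell).
\]
Note that $|\hat q|\le\rho^{1/2}\|q'\|_2$ and $\|q\|_\infty\le C\tn q$. Let $\chi$ be a fixed cutoff function, supported in $I$ and equal to $1$ near $x_0$.

\begin{lemma}\label{lem:T}
We have $|\mathfrak t(q,\bar q)|\ge c\tn q^2$. The function $q^\sharp=T^{-1}(b\psi)$ satisfies $\tn{q^\sharp}\le C\ell\Lambda^{-1/2}$, and
\begin{equation}\label{eq:Delta}
q^\sharp(x_\ell)=\frac{\eta\,(1+o(1))}{a_0m_1(1+\sqrt\nu)},\qquad\Delta(\lambda):=\varepsilon\lambda-\sigma_\pm+\av{aq^\sharp}=\eta\big(D(\nu)+o(1)\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $P=U^2+ab/Q=(1-\theta)U^2/Q$ where $\rho\ge\sqrt\ell$, and $P=0$ elsewhere. Then $0\le P\le C/\rho$. We claim that
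\begin{equation}\label{eq:form}
\mathfrak t(q,r)=\int(\lambda qr+\delta q'r'+P\hat q\hat r)+\Gamma\Lambda\,q(x_\ell)r(x_\ell)+o(1)\tn q\,\tn r .
\end{equation}
Take sequences with $\tn q=\tn r=1$, and split $q=q(x_\ell)+\hat q$ and $r=r(x_\ell)+\hat r$ in $\int(U^2q+bR(aq))r$. There are three kinds of terms.

First, the measure $dx/(\Lambda\rho)$ has mass $2+o(1)$, and all but $o(1)$ of it lies where $\Lambda\ell\le\rho\le1/\Lambda$. So Lemmas \ref{lem:layer} and \ref{lem:R} give
\[
\int bRa=\Lambda\big(2a_0b_0/Q_1+o(1)\big)=\Lambda(\Gamma+o(1)).
\]
Second, $\int b\hat r\,Ra$ and $\int bR(a\hat q)=\int a\hat q\,Rb$ are bounded by $C\int\rho^{-1/2}\le C$. They are multiplied by $q(x_\ell)$ or $r(x_\ell)$, which are $O(\Lambda^{-1/2})$. Third, $(U^2\hat q+bR(a\hat q)-P\hat q)\hat r$ is bounded by the uniformly integrable function $C\rho^{-1/2}$, and by Lemma \ref{lem:R}(b) it tends to zero on $I\setminus\{x_0\}$. This proves \eqref{eq:form}.

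Multiplying \eqref{eq:form} by $e^{-i\arg\lambda/2}$ and taking real parts gives coercivity. So $T$ is invertible. By \eqref{eq:psi},
\begin{equation}\label{eq:mass}
\int b\psi r=b_0m_1\ell\,(1+o(1))\,r(x_\ell)+O(\ell^{3/2}\|r'\|_2),
\end{equation}
which gives the bound on $\tn{q^\sharp}$.

Now test the equation for $q^\sharp$ with $r=\chi e^{-k|x-x_\ell|}$. We have $\tn r\le C\Lambda^{1/2}$ and $|\hat r|\le2$. Integration by parts shows that the integral in \eqref{eq:form} equals $2\delta kq^\sharp(x_\ell)+O(\tn{q^\sharp})$. Therefore
\[
(2\delta k+\Gamma\Lambda)\,q^\sharp(x_\ell)=b_0m_1\ell\,(1+o(1)).
\]
This is the first formula in \eqref{eq:Delta}. The second follows from \eqref{eq:mass} with $a$ in place of $b$.
\end{proof}

Problem \eqref{eq:lin} is now equivalent to
\begin{equation}\label{eq:solve}
p=\zeta\psi+R(aq+f),\qquad q=q^\flat-\zeta q^\sharp,\qquad q^\flat=T^{-1}(g-bRf),\qquad\Delta(\lambda)\zeta=\av{f+aq^\flat}.
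\end{equation}
We also need Green's formula. Let $(p,q)$ solve \eqref{eq:lin} with the condition $+$, and let $(p^*,q^*)$ solve the adjoint problem with the parameter $\lambda^*$ and the condition $-$. Then
\begin{equation}\label{eq:green}
\int(fp^*-gq^*)-\int(f^*p-g^*q)=(\lambda-\lambda^*)\int(\varepsilon pp^*-qq^*)+\big(\ell^3p\,p^{*\prime}-\delta q\,q^{*\prime}\big)(\pi/2).
\end{equation}
If the two boundary conditions agree, the last term is absent. For $\lambda=\lambda^*$ it follows that the first integral equals $\G_-(\lambda)$, so
\begin{equation}\label{eq:diff}
\G_+(\lambda)-\G_-(\lambda)=\big(\delta q\,q^{*\prime}-\ell^3p\,p^{*\prime}\big)(\pi/2).
\end{equation}
By the equation for $p^*$ and interpolation,
\begin{equation}\label{eq:interp}
|p^{*\prime}(\pi/2)|\le C\ell^{-3/2}\sup_{\pi/2-\ell\le x\le\pi/2}\big(|p^*|+|q^*|+|f^*|\big).
\end{equation}

\subsection{Proof of Proposition \ref{prop:resp}}
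(a) Unique solvability follows from \eqref{eq:Delta} and \eqref{eq:solve}. For localized $F$ we have $\int|f|/\rho\le C$. So Lemma \ref{lem:R} gives
\begin{equation}\label{eq:src}
\Big|\int(g-bRf)r\Big|=\Big|\int gr-fR(br)\Big|\le C\|r\|_\infty .
\end{equation}
Hence $\tn{q^\flat}\le C$ and $\av{aq^\flat}=O(\Lambda^{-1/2})$. It follows that $\eta\zeta=\av f/D(\nu)+o(1)$, that $\|q\|_\infty\le C\Lambda^{1/2}$, and that $|p-\zeta\psi|\le C\Lambda^{1/2}/\rho$. Thus $\G_\pm=\zeta\ell\av{f^*}+O(\Lambda^{1/2})$. This is the assertion, since $\ell/\eta$ is a constant multiple of $\Lambda$.

(b) For $\lambda=0$, the formulas above give $q(x_\ell)=-\av f/(a_0m_1D(0))+o(1)$. Write $q=q(x_\ell)\chi+r$, so that $r(x_\ell)=0$, and test $Tq=g-bRf-\zeta b\psi$ with $\bar r$. The right side is $O(\|r'\|_2)$ by \eqref{eq:src} and \eqref{eq:mass}. Also $\mathfrak t(\chi,\bar r)=O(\|r'\|_2)$ by Lemma \ref{lem:R}(a). By coercivity, $q$ is bounded in $H^1$. Away from $x_0$, the functions $p$ and $q''$ are then bounded too.

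By Lemma \ref{lem:R}(b), every limit point of $q$ is a continuous solution of
\[
\delta h''=\frac{(1-\theta_0)U_0^2}{1-2U_0V_0}\,h\qquad\text{on }I\setminus\{x_0\}
\]
with the boundary conditions $\pm$. The coefficient is positive, so by the maximum principle such a solution is determined by $h(x_0)$. Let $h_\pm$ be the solution with $h_\pm(x_0)=1$; the choice $F=(\psi,0)$ shows that it exists. The strong maximum principle gives $h_\pm>0$ on $I$, $h_+(\pi/2)>0$ and $h_-'(\pi/2)<0$.

This proves the formula for $q$, with convergence in $C^1$ near $\pi/2$. Now \eqref{eq:diff} and \eqref{eq:interp} give the second formula, with
\[
\gamma_0=-\frac{\delta\,h_+(\pi/2)\,h_-'(\pi/2)}{a_0b_0m_1^2}>0. \qed
\]

\subsection{Decay at nonzero frequencies}
Assume now that $c\le|\nu|\le C$, and let $w=e^{-\Re k|x-x_\ell|}$. Let $K_\pm(x,x')$ be the Green function of $\lambda-\delta\partial_x^2$ on $I$. By the method of images it is the sum of $e^{-k|x-x'|}/(2\delta k)$ and its reflections. Hence $|K_\pm(x,x')|\le C\Lambda^{-1}w(x)/w(x')$, and each derivative off the diagonal costs a factor $C\Lambda$.

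\begin{lemma}\label{lem:decay}
If $Tq=\phi$, then $|q|\le C\Lambda^{-1}w\int|\phi|/w$. Moreover
\begin{equation}\label{eq:tail}
q^\sharp=2\delta k\,q^\sharp(x_\ell)K_\pm(\cdot,x_\ell)+o(\eta)\,w .
\end{equation}
Near $\pi/2$ this formula may be differentiated, with an error $o(\eta\Lambda)w$.
\end{lemma}
\begin{proof}
Let $\int|\phi|/w=1$. In the present range of $\lambda$ we have $\|r\|_\infty\le C\Lambda^{-1/2}\tn r$, so coercivity gives $\|q\|_\infty\le C/\Lambda$. Write
\[
q=\int K_\pm(\cdot,x')\big(\phi-U^2q-bR(aq)\big)(x')\,dx'
\]
and set $m=\|q/w\|_\infty$. By Lemma \ref{lem:R}(a), the integral of $|U^2q+bR(aq)|/w$ over $\{\rho\le\Lambda^{-2}\}$ is at most $C\Lambda\|q\|_\infty\le C$. Over the rest of $I$ it is at most $Cm\log\Lambda$. Thus $m\le C\Lambda^{-1}(1+m\log\Lambda)$, and so $m\le C/\Lambda$.

For $q=q^\sharp$ these bounds are multiplied by $C\ell$. The whole source then has mass $O(\ell)$ in $\{\rho\le\Lambda^{-2}\}$ and weighted mass $o(\ell)$ elsewhere. For $x'$ in the first set, $K_\pm(x,x')-K_\pm(x,x_\ell)=O(\Lambda^{-2})w(x)$. Therefore $q^\sharp$ is a multiple of $K_\pm(\cdot,x_\ell)$, up to an error $o(\ell/\Lambda)w=o(\eta)w$. The multiple is found by setting $x=x_\ell$. The derivative is treated in the same way.
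\end{proof}

\subsection{Proof of Proposition \ref{prop:spec}}
(a) We first treat $\Re\lambda\ge0$ with $|\nu|\ge C_0$, where $C_0$ is large. By Lemma \ref{lem:layer} and \eqref{eq:psi}, $-S\ge c\rho$ as a form on $\psi^\perp$. Hence
\[
\Big|\int bR(aq)\bar q\Big|\le C\int\frac{|q|^2}\rho\le C\Lambda\|q\|_\infty^2\le\frac{C\Lambda}{|\lambda|^{1/2}}\big(\|q'\|_2^2+|\lambda|\|q\|_2^2\big).
\]
So $T$ is coercive, $\|q^\sharp\|_\infty\le C\ell|\lambda|^{-1/2}\le C\eta$, and $|\Delta|\ge\eta(\tau|\nu|-C)\ge\eta$.

For $|\nu|\le C_0$ we use \eqref{eq:Delta}, Lemma \ref{lem:D} and Rouch\'e's theorem. For each boundary condition, the analytic function $\Delta$ has exactly one zero in each of two small fixed $\nu$-discs around $\nu_0$ and $\bar\nu_0$. On the boundary circles and on the rest of the half-plane $\Re\nu\ge0$ we have $|\Delta|\ge c\eta$. By \eqref{eq:solve}, the resolvent of $L$ has simple poles of rank one at these zeros. On the circles and on the rest of the half-plane, its norm in $L^2$ is at most $\ell^{-N}$. The same bound follows for the spectral projections and, by the maximum principle, for the resolvent on $H_s$ inside the discs.

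The operator $L$ is the sum of the negative self-adjoint operator $\operatorname{diag}(\ell^3/\varepsilon,\delta)\partial_x^2$ and an operator of norm at most $\ell^{-N}$ in $L^2$ and in $H$. So the resolvent bounds carry over to $H$, and the usual sectorial estimate holds for $|\lambda|\ge\ell^{-N}$. A Neumann series extends the bound on $H_s$ to $\Re\lambda\ge-\ell^N$. The contour integral for $e^{tL}$ completes the proof of (a).

(b) By \eqref{eq:solve}, the eigenfunction is $q=-q^\sharp$, $p=\psi+R(aq)$. Lemmas \ref{lem:decay} and \ref{lem:R} give $|q|\le C\eta w$ and $|p-\psi|\le C\eta w/\rho$. This proves the pointwise claims, and also $\int pp^*=\ell(1+o(1))$. By \eqref{eq:Delta} and \eqref{eq:scales},
\begin{equation}\label{eq:qq}
q(x_\ell)q^*(x_\ell)=\frac{\ell\eta\,(1+o(1))}{\Gamma\Lambda(1+\sqrt{\nu_0})^2}.
\end{equation}
By \eqref{eq:tail}, $\int qq^*$ is this number times $(1+o(1))/k_\pm$. Since $\Gamma\Lambda k_\pm=2\varpi(\sqrt{\nu_0}+o(1))$, we obtain
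\[
\int(\varepsilon pp^*-qq^*)=\frac{\ell\eta}\varpi\Big(\tau-\frac1{2\sqrt{\nu_0}(1+\sqrt{\nu_0})^2}+o(1)\Big),
\]
which is \eqref{eq:norm}.

(c) Take $(p,q)=\e_+$ and $(p^*,q^*)=\e_-^*$. By \eqref{eq:tail},
\[
q(\pi/2)=(2+o(1))\,q(x_\ell)e^{-k_+(\pi/2-x_\ell)},\qquad q^{*\prime}(\pi/2)=-(2+o(1))\,k_-q^*(x_\ell)e^{-k_-(\pi/2-x_\ell)} .
\]
By \eqref{eq:interp} and the bound on $p-\psi$, the term $\ell^3p\,p^{*\prime}(\pi/2)$ is smaller than $\delta q\,q^{*\prime}(\pi/2)$ by a factor $O(\ell^{3/2})$. So \eqref{eq:green} and \eqref{eq:qq} give
\[
2\kappa\int(\varepsilon pp^*-qq^*)=-\frac{(2+o(1))\,\ell\eta\sqrt{\nu_0}}{(1+\sqrt{\nu_0})^2}\,e^{-(k_++k_-)(\pi/2-x_\ell)} .
\]
Together with \eqref{eq:norm} this proves (c).

(d) For $\lambda\in\{\lambda_\pm,2i\Omega\}$ we have $\Re k\ge c_0\Gamma\Lambda/\delta$ with an absolute $c_0>0$. Since $x_\ell<\pi/4$, the corresponding weights are at most $\ell^{2M}$ on $[3\pi/8,\pi/2]$, where $M=\pi c_0\Gamma/(16\delta)$. By \eqref{eq:Gamma}, $M\to\infty$ as $\delta\to0$. The bound on $\kappa$ follows from (c).

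Cut $\e_+$ off inside $(3\pi/8,\pi/2)$. The result solves the odd problem at $\lambda_+$ with a source $O(\ell^{2M-N})$. By (a), it differs by $O(\ell^{2M-N})$ from a multiple of $\e_-$. The normalization $\av p=1$ makes this multiple $1+O(\ell^{2M-N})$. The adjoint eigenfunctions are treated in the same way.

Finally, for small $\varsigma_0$ the decay rate $\Re k$ at $\lambda=2i\Omega$ is close to $\sqrt2\Re k_\pm$, so it is less than $2\Re k_\pm$. Thus $F$ and $F^*$ are bounded by a multiple of the weight for $\lambda=2i\Omega$. By \eqref{eq:solve} and Lemmas \ref{lem:R} and \ref{lem:decay}, the corresponding solutions are bounded by $\ell^{-N}$ times this weight. By the equations, so are their derivatives. Formula \eqref{eq:diff} now gives the last assertion. \qed

\end{document}
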